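\documentclass[12pt]{report}

\usepackage{amssymb,amsmath,amsthm,geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{xmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\V}{\mathbf V}
\newcommand{\W}{\mathbf W}
\newcommand{\dom}{\mathrm{dom}}

\title{An algebraic characterization of finite-valued rational relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\chapter*{Introduction}

Whether a regular language is recognized by a monoid of a given variety $\V$ can be read off its syntactic monoid. For aperiodic monoids, this test decides definability in first-order logic (FO) \cite{Sch65,MP71}. The corresponding problem for transducers asks whether a given transducer is equivalent to a \emph{$\V$-transducer}, that is, one whose underlying automaton has its transition monoid in $\V$. It is harder, because equivalent transducers may produce the same output at different moments.

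For functions the problem is settled. Building on minimal subsequential transducers \cite{Cho03} and on canonical bimachines \cite{RS91,RS95}, Lhote \cite{Lho15} proved that, for every variety $\V$ with decidable membership, one can decide whether a rational function is defined by an unambiguous $\V$-transducer. Filiot, Gauwin and Lhote \cite{FGL19} showed that unambiguity is no restriction here. They also extended the theorem to classes of congruences, and proved that the aperiodic case is \textsc{PSpace}-complete for bimachines.

The conclusion of \cite{Lho15} proposes to extend the theory to relations, with a bound on the number of outputs or on the ambiguity. A finite-valued transducer can be decomposed into unambiguous ones \cite{Web93,SdS10}, and an aperiodic $k$-ambiguous one into $k$ aperiodic unambiguous ones \cite{DG19}. These results do not give a test. A relation has many decompositions, and the components of an aperiodic relation need not be aperiodic (Example~\ref{running}).

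\paragraph*{Our contribution:}
We extend the theorem of \cite{Lho15} from functions to relations, for the varieties closed under unambiguous product, and we show that it does not extend for all varieties.
\begin{itemize}
\item Let $\V$ be closed under unambiguous product and have decidable membership. Given \emph{any} transducer, one can decide whether it is equivalent to a finitely ambiguous $\V$-transducer. For a finite-valued relation, the test is the membership in $\V$ of one computable monoid, which does not depend on $\V$ (Theorem~\ref{main}). This covers aperiodic monoids, the variety $\mathbf{DA}$ and all decidable varieties of groups. In particular, one can decide whether a rational relation is a finite union of FO-translations, or of FO$^2$-translations.
\item If $\V$ is closed under product, as aperiodic monoids are, then every $k$-valued $\V$-transducer, however ambiguous, is equivalent to a union of $k$ unambiguous $\V$-transducers. These relations also have a machine-independent characterization (Theorem~\ref{product}).
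\item There is a variety with decidable membership for which the problem is undecidable, already for $2$-valued relations (Theorem~\ref{counter}). For aperiodic monoids, the problem is undecidable when neither valuedness nor ambiguity is bounded (Proposition~\ref{unbounded}).
\end{itemize}

The proof does not search for a good decomposition. It studies the \emph{fragments} of the relation, which are the limits of its residuals when the outputs drift apart. Fragments depend only on the relation, inherit its algebraic properties and have smaller valuedness, which allows an induction.

We borrow three ideas. Our left congruence is a set-valued version of the one in \cite{RS91}. Our cells are the classes of the two-sided Karnofsky--Rhodes expansion, see \cite{AC17}. Separating runs whose outputs diverge is the principle of the weak determinization of \cite{JF15}.

\tableofcontents

\chapter{Transducers and varieties}

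\section{Words and relations}

Let $\Sigma$ and $\Gamma$ be finite alphabets. It is convenient to take outputs in the free group $\F$ on $\Gamma$, which contains $\Gamma^*$. We write $|x|$ for the reduced length of $x\in\F$. The \emph{distance} between $x$ and $y$ is $|x^{-1}y|$; it is invariant under left multiplication. The empty set has diameter $0$. Roots are unique in $\F$: if $x^n=y^n$ with $n\neq0$, then $x=y$.

A \emph{relation} is a set $R\subseteq\Sigma^*\times\F$, and a \emph{word relation} is a subset of $\Sigma^*\times\Gamma^*$. We let $R(w)=\{z\mid(w,z)\in R\}$. The relation is \emph{$k$-valued} if every $R(w)$ has at most $k$ elements. If such a $k$ exists, $R$ is \emph{finite-valued} and the least $k$ is its \emph{valuedness}.

The \emph{translates} of $R$ are the relations $dR=\{(w,dz)\mid(w,z)\in R\}$ for $d\in\F$. If $R$ is nonempty and finite-valued, then $dR$ determines $d$, since $\F$ is torsion-free.

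\begin{xmp}\label{running}
Let $\Sigma=\{a,b\}$, $f_a(w)=c^{|w|_a}$ and $f_b(w)=c^{|w|_b}$. For a regular language $L$, let $R_L$ be the union of $f_a$ and the restriction of $f_b$ to $L$. This relation determines $L$ only outside the non-regular set of words with $|w|_a=|w|_b$. If $L$ is the complement of $(abab)^*$, the second component is not aperiodic, and yet $R_L=f_a\cup f_b$ is a union of two morphisms.
\end{xmp}

A \emph{line} is a map $\ell:\mathbb Z\to\F$ of the form $\ell(n)=\alpha\beta^n$, and $\beta$ is its \emph{slope}. Every map $n\mapsto\alpha\beta^n\gamma$ is a line, of slope $\gamma^{-1}\beta\gamma$.

\begin{lem}\label{lines}
For two lines $\ell,\ell'$, the map $n\mapsto\ell(n)^{-1}\ell'(n)$ is constant or injective. In particular, distinct lines agree at most once.
\end{lem}

\begin{proof}
The map has the form $n\mapsto\beta^{-n}d\gamma^n$. If it has the same value at $n$ and $n+m$ with $m\ne0$, then $\beta^m=(d\gamma d^{-1})^m$. Hence $\beta d=d\gamma$, and the map is constant.
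\end{proof}

\section{Transducers}

A \emph{transducer} (NFT) consists of a finite set $Q$ of states, a finite set of transitions in $Q\times\Sigma\times\F\times Q$, and sets of initial and final states, each carrying an output in $\F$. The output of a successful run is the product of its initial output, the outputs of its transitions and its final output. The NFT \emph{defines} the set of pairs formed by the input and the output of a successful run.

An NFT is \emph{trim} if every state lies on a successful run. It is \emph{$k$-ambiguous} if every word has at most $k$ successful runs, \emph{unambiguous} if this holds for $k=1$, and \emph{finitely ambiguous} if it holds for some $k$.

A \emph{word NFT} has all its outputs in $\Gamma^*$, and the relations defined by word NFTs are called \emph{rational}. We use the following theorem of Weber.

\begin{thm}[\cite{Web90,Web93}, see also \cite{SdS10}]\label{weber}
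One can decide whether a word NFT defines a finite-valued relation. If it does, one can compute finitely many unambiguous word NFTs whose union defines this relation.
\end{thm}

Outputs in $\F$ add no power for word relations, by the usual device of producing outputs as early as possible \cite{Cho03}.

\begin{lem}\label{positive}
A trim NFT defining a word relation can be turned into an equivalent word NFT by changing only its outputs.
\end{lem}

\begin{proof}
Call a nonempty set $A\subseteq\Gamma^*$ \emph{reduced} if its words have no common nonempty prefix. If $A$ is reduced and $dA\subseteq\Gamma^*$, then $d\in\Gamma^*$. Indeed $d=(dx)x^{-1}$ for $x\in A$, so the reduced form of $d$ is $st^{-1}$ with $s,t\in\Gamma^*$, and $t$ must be a prefix of every word of $A$.

Let $A_q$ be the set of outputs of runs from $q$ to a final state, final output included. Some translate of $A_q$ lies in $\Gamma^*$, so there is $h_q\in\F$ such that $h_q^{-1}A_q$ is reduced. Replace the output $z$ of each transition from $p$ to $q$ by $h_p^{-1}zh_q$. Multiply the initial output of $q$ by $h_q$ on the right, and its final output by $h_q^{-1}$ on the left. The relation is unchanged. The new final outputs lie in $h_q^{-1}A_q\subseteq\Gamma^*$, and the other new outputs are words by the first paragraph.
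\end{proof}

\section{Monoid varieties}

A \emph{variety} $\V$ is a class of finite monoids closed under finite products, submonoids and quotients. The symbols $\theta$ and $\eta$ always denote morphisms from $\Sigma^*$ onto finite monoids. The \emph{classes} of $\theta$ are the sets $\theta^{-1}(m)$, and $\theta$ \emph{recognizes} the unions of its classes. A \emph{$\V$-morphism} has its image in $\V$, and a \emph{$\V$-language} is a language recognized by a $\V$-morphism. Any finite family of $\V$-languages is recognized by a single $\V$-morphism.

For states $p,q$ of an NFT, let $L_{p,q}$ be the set of inputs of runs from $p$ to $q$. The \emph{transition morphism} sends $w$ to the binary relation $\{(p,q)\mid w\in L_{p,q}\}$. The NFT is a \emph{$\V$-NFT} if this is a $\V$-morphism, or equivalently if every $L_{p,q}$ is a $\V$-language. Trimming and disjoint unions preserve $\V$-NFTs. By Lemma~\ref{positive}, all our definability results for word relations also hold with word NFTs.

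A product $L_0\sigma_1L_1\cdots\sigma_nL_n$ of languages and letters is \emph{unambiguous} if each of its words has only one factorization of this form. The variety $\V$ is \emph{closed under product} if every such product of $\V$-languages is a $\V$-language. It is \emph{closed under unambiguous product} if this holds for the unambiguous products.

\begin{xmp}
The variety $\mathbf A$ of aperiodic monoids is closed under product. So is the variety of monoids whose subgroups lie in a given variety of groups \cite{Str79}. The variety $\mathbf{DA}$, which corresponds to FO$^2$ \cite{TW98}, is closed under unambiguous product \cite{PST88}. So is every variety of groups, because a product $L\sigma L'$ of nonempty group languages is always ambiguous.
\end{xmp}

\chapter{Bimachines and cells}

\section{Relations defined by a morphism}

Let $\theta:\Sigma^*\to M$. The graph $G_\theta$ has vertex set $M\times M$. For $s,t\in M$ and $\sigma\in\Sigma$, it has an edge $(s,\sigma,t)$, labelled by $\sigma$, from $(s,\theta(\sigma)t)$ to $(s\theta(\sigma),t)$. A word $w$ labels a path from $(s,t)$ to $(s',t')$ exactly when $s'=s\theta(w)$ and $t=\theta(w)t'$, and this path is unique. The \emph{path of $w$} is the one from $(1,\theta(w))$ to $(\theta(w),1)$. If $w=u\sigma v$, it reads this occurrence of $\sigma$ on the edge $(\theta(u),\sigma,\theta(v))$.

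A \emph{$\theta$-function} is a function $g$, whose domain is one class of $\theta$, of the form
\[
g(w)=\lambda\,\omega(e_1)\cdots\omega(e_n)\,\rho,
\]
where $e_1\cdots e_n$ is the path of $w$, the elements $\lambda,\rho\in\F$ are constants, and $\omega$ maps edges to $\F$. This is a bimachine whose two automata are given by $\theta$, restricted to one class. A \emph{$\theta$-relation} is a finite union of $\theta$-functions. A \emph{$\V$-relation} is a $\theta$-relation for some $\V$-morphism $\theta$.

If $\eta$ recognizes the classes of $\theta$, then every $\theta$-relation is an $\eta$-relation. Hence $\V$-relations are closed under finite union. They are also closed under multiplying outputs by a constant on either side.

Let $g$ be a $\theta$-function with domain $\theta^{-1}(st)$. Cutting the product above in two gives
\begin{equation}\label{cut}
g(uv)=g^<_{s,t}(u)\,g^>_{s,t}(v)\qquad\text{for }\theta(u)=s,\ \theta(v)=t,
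\end{equation}
where $g^<_{s,t}$ and $g^>_{s,t}$ are $\theta$-functions with domains $\theta^{-1}(s)$ and $\theta^{-1}(t)$.

\section{Cells}

An edge of $G_\theta$ is \emph{transient} if it lies on no cycle. Two words are in the same \emph{$\theta$-cell} if they have the same image under $\theta$ and their paths have the same sequence of transient edges. There are finitely many cells. The paths of the words of a cell $C$ are exactly the paths
\begin{equation}\label{cell}
\pi_0e_1\pi_1\cdots e_n\pi_n,
\end{equation}
where $e_1,\dots,e_n$ are fixed transient edges and $\pi_i$ ranges over all paths between two fixed vertices $p_i,q_i$ of one strongly connected component.

\begin{lem}\label{cellV}
Every $\theta$-cell is an unambiguous product of nonempty languages recognized by $\theta$.
\end{lem}

\begin{proof}
Let $L_i$ be the set of labels of paths from $p_i$ to $q_i$, and let $\sigma_i$ be the label of $e_i$. Then $\theta$ recognizes $L_i$, and $C=L_0\sigma_1L_1\cdots\sigma_nL_n$. The product is unambiguous because a word has only one path, on which each $e_i$ occurs only once.
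\end{proof}

Two $\theta$-functions $g,g'$ defined on $C$ are \emph{parallel on $C$} if their \emph{delay} $g(w)^{-1}g'(w)$ is constant on $C$. The main property of cells is that all the other pairs can be driven apart simultaneously.

\begin{prp}\label{generic}
Let $C$ be a $\theta$-cell and $\mathcal G$ a finite set of $\theta$-functions defined on $C$. There is a sequence $(w_j)$ in $C$ such that $|g(w_j)^{-1}g'(w_j)|\to\infty$ for all $g,g'\in\mathcal G$ that are not parallel on $C$.
\end{prp}

\begin{proof}
Given a finite set $D\subseteq\F$, we must find a word of $C$ on which no non-parallel pair has its delay in $D$. Choose $v_1,\dots,v_m\in C$, with $m\geq1$, such that no non-parallel pair has constant delay on these words. Let $\pi_{0,j},\dots,\pi_{n,j}$ be the pieces \eqref{cell} of the path of $v_j$, and let $\kappa_i$ be a path from $q_i$ back to $p_i$. Put $N=(n+1)m$. For $\nu\in\mathbb N^N$, consider the path \eqref{cell} with
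\[
\pi_i=(\pi_{i,1}\kappa_i)^{\nu_{i,1}}\cdots(\pi_{i,m}\kappa_i)^{\nu_{i,m}}\,\pi_{i,m}.
\]
Its label is in $C$; let $g[\nu]$ be the value of $g$ on it. Since outputs lie in a group, the expression for $g[\nu]$ makes sense for all $\nu\in\mathbb Z^N$. We have $g[0]=g(v_m)$. For $j<m$, we have $g[\nu]=g(v_j)$ when $\nu_{i,j}=1$ and $\nu_{i,m}=-1$ for all $i$ and the other coordinates are $0$.

For a non-parallel pair $g,g'$ and $d\in D$, the set $S=\{\nu\in\mathbb Z^N\mid g[\nu]^{-1}g'[\nu]=d\}$ is therefore a proper subset of $\mathbb Z^N$. Moreover, by Lemma~\ref{lines}, when all coordinates but one are fixed, either every value or at most one value of the remaining coordinate gives a point of $S$.

A set with these two properties has at most $NB^{N-1}$ points in $\{1,\dots,B\}^N$. This follows by induction on $N$, as in the Schwartz--Zippel lemma. The case $N=1$ is clear. For $N>1$, varying the last coordinate of a point outside $S$ shows that all slices of $S$ along this coordinate, except at most one, are proper subsets of $\mathbb Z^{N-1}$. This gives the bound $B^{N-1}+B(N-1)B^{N-2}$.

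There are finitely many sets $S$, so for large $B$ they do not cover $\{1,\dots,B\}^N$.
\end{proof}

We call such a sequence \emph{generic} for $\mathcal G$.

\begin{cor}\label{effective}
\begin{enumerate}
\item Parallelism on a cell is decidable, and so is inclusion of $\theta$-relations.
\item If a finite union of $\theta$-functions is $k$-valued, then those defined on a given cell have at most $k$ distinct restrictions to it.
\end{enumerate}
\end{cor}

\begin{proof}
Keep only the vertices and edges used by the paths \eqref{cell}. A path from $p_0$ has a delay, obtained by comparing the outputs that $g$ and $g'$ have produced so far. Extending the path changes the delay by a bijection of $\F$. So $g$ and $g'$ are parallel on $C$ if and only if the delay of a path depends only on its last vertex. To test this, choose one path to each vertex and check each edge. Equality on $C$ is then decidable as well.

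Functions with distinct restrictions to $C$ have distinct values on all late terms of a generic sequence, whether they are parallel or not. This proves the second item. It also shows that $g$ is included in $g_1\cup\dots\cup g_m$ if and only if, on each cell of its domain, $g$ equals some $g_i$.
\end{proof}

\section{V-relations and V-transducers}

A $\theta$-function $g$ with domain $\theta^{-1}(m)$ is defined by the NFT $T_g$ whose states are the vertices $(s,t)$ with $st=m$ and whose transitions are the edges between them. Its initial state is $(1,m)$ and its final state is $(m,1)$. This NFT is trim and unambiguous, and $\theta$ recognizes all its languages $L_{p,q}$. The converse is the usual passage from transducers to bimachines.

\begin{lem}\label{unamb}
Let $\theta$ be the transition morphism of an NFT, let $p,q$ be states, and let $L$ be recognized by $\theta$. If each word of $L$ has at most one run from $p$ to $q$, then these runs define a $\theta$-relation.
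\end{lem}

\begin{proof}
The existence of the run depends only on the class of the word. The transition used on $\sigma$ in $u\sigma v$ is the only $(p',\sigma,z,q')$ with $u\in L_{p,p'}$ and $v\in L_{q',q}$. It depends only on $(\theta(u),\sigma,\theta(v))$.
\end{proof}

Thus, for every variety $\V$, the $\V$-relations are the finite unions of functions defined by unambiguous $\V$-NFTs. For relations $X,Z$ and a letter $\sigma$, we write
\[
X\cdot\sigma\cdot Z=\{(u\sigma v,xz)\mid(u,x)\in X,\ (v,z)\in Z\}.
\]

\begin{lem}\label{concat}
Let $\V$ be closed under unambiguous product. If $X$ and $Z$ are $\V$-relations and $\dom(X)\,\sigma\,\dom(Z)$ is unambiguous, then $X\cdot\sigma\cdot Z$ is a $\V$-relation.
\end{lem}

\begin{proof}
We may assume that $X$ and $Z$ are $\theta$-functions for a $\V$-morphism $\theta$. Join the final state of $T_X$ to the initial state of $T_Z$ by a transition reading $\sigma$, which produces the final output of $T_X$ followed by the initial output of $T_Z$. This gives a trim unambiguous NFT for $X\cdot\sigma\cdot Z$. For $p$ in $T_X$ and $q$ in $T_Z$, the language $L_{p,q}$ is a product $L\sigma L'$ of $\V$-languages. This product is unambiguous, since the NFT is trim and unambiguous. So we have a $\V$-NFT, and Lemma~\ref{unamb} applies.
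\end{proof}

\begin{prp}\label{machines}
Let $\V$ be closed under unambiguous product and let $R$ be $k$-valued. The following are equivalent:
\begin{enumerate}
\item $R$ is a $\V$-relation.
\item $R$ is a union of $k$ functions defined by unambiguous $\V$-NFTs.
\item $R$ is defined by a finitely ambiguous $\V$-NFT.
\end{enumerate}
\end{prp}

\begin{proof}
$1\Rightarrow2$. Let $R$ be a $\theta$-relation for a $\V$-morphism $\theta$. By Lemma~\ref{cellV}, some $\V$-morphism $\eta$ recognizes all $\theta$-cells. By Corollary~\ref{effective}, the restriction of $R$ to a class of $\eta$ is a union of at most $k$ $\eta$-functions. Number them on each class. The NFTs $T_g$ of the functions with number $i$ have disjoint domains, so their union is an unambiguous $\V$-NFT.

$2\Rightarrow3$. Take the disjoint union.

$3\Rightarrow1$. Let $\theta$ be the transition morphism of the NFT. To a vertex $(s,t)$ of $G_\theta$ we attach the states that are reached from an initial state by the words of $\theta^{-1}(s)$ and reach a final state by the words of $\theta^{-1}(t)$. A \emph{lift} of a path is a run on its label whose states are attached to the successive vertices. Every state attached to the first vertex starts a lift, and every state attached to the last vertex ends one. The successful runs on $w$ are the lifts of the path of $w$.

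Call an edge \emph{branching} if two of its lifts start in the same state. Appending an edge to a path never decreases the number of lifts, and appending a branching edge increases it. Every path extends to the path of a word. As the ambiguity is finite, all branching edges are transient.

Fix a cell $L_0\sigma_1L_1\cdots\sigma_nL_n$, a lift of each of its transient edges, and states attached to $p_0$ and $q_n$. The successful runs that agree with these choices define a relation $X_0\cdot\sigma_1\cdot X_1\cdots\sigma_n\cdot X_n$. Up to constant factors, $X_i$ is defined by the runs on words of $L_i$ between two fixed states, attached to $p_i$ and $q_i$. These runs lift paths without branching edges, so there is at most one for each word. By Lemma~\ref{unamb}, $X_i$ is a $\V$-relation. By Lemmas~\ref{cellV} and~\ref{concat}, so is the product. Finally, $R$ is a finite union of such products.
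\end{proof}

\chapter{Algebraic characterization of classes of finite-valued relations}

In the first two sections, $R$ is a $\theta$-relation for an arbitrary morphism $\theta$. We define objects that depend only on $R$ and describe them in terms of $\theta$. Each description is used twice: with the given morphism, to compute the objects, and with an unknown $\V$-morphism, to obtain necessary conditions.

\section{Left congruence}

We write $v\sim v'$ if there is a bound $B$ such that, for every word $u$, each element of $R(uv)$ is within distance $B$ of an element of $R(uv')$, and conversely. This is a left congruence. We write $[v]$ for the class of $v$, and $ur=[uv]$ when $r=[v]$.

\begin{prp}\label{left}
The classes of $\sim$ are recognized by $\theta$ and can be computed.
\end{prp}

\begin{proof}
Suppose $\theta(v)=\theta(v')=t$. By \eqref{cut}, the distance between $g(uv)$ and $g(uv')$ is the distance between $g^>_{s,t}(v)$ and $g^>_{s,t}(v')$, where $s=\theta(u)$. There are finitely many choices of $g$ and $s$, so $v\sim v'$.

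It remains to decide $v\sim v'$ for given words. By \eqref{cut}, for each cell $C$ we can compute finite sets $\mathcal G,\mathcal G'$ of $\theta$-functions whose values at any $u\in C$ form $R(uv)$ and $R(uv')$. Suppose that, for every $C$, each member of $\mathcal G$ is parallel on $C$ to a member of $\mathcal G'$, and conversely. Then $v\sim v'$. Otherwise, a generic sequence for $\mathcal G\cup\mathcal G'$ shows that $v\not\sim v'$.
\end{proof}

\section{Residuals and fragments}

For a relation $Y$, a word $u$ and a class $r$ of $\sim$, let
\[
Y_{u,r}=\{(v,z)\mid v\in r,\ z\in Y(uv)\}.
\]
The relations $R_{u,r}$ are the \emph{residuals} of $R$. A nonempty residual $R_{u,r}$ has domain $r$, and $R_{u\sigma,r}=(R_{u,\sigma r})_{\sigma,r}$. In contrast with the functional case, there may be infinitely many residuals up to translation.

A sequence of relations $Y_n$ \emph{converges} to $Z$ if, for each pair $(v,z)$, the conditions $(v,z)\in Y_n$ and $(v,z)\in Z$ are equivalent for all large $n$. A \emph{fragment of $R$ at $r$} is a nonempty limit
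\[
Z=\lim_n\ d_n^{-1}R_{u_n,r}\qquad(u_n\in\Sigma^*,\ d_n\in\F)
\]
such that the diameter of $R(u_nv)$ tends to infinity for some $v\in r$. By the definition of $\sim$, it then does so for every $v\in r$. Translates of fragments are fragments.

\begin{lem}\label{fragments}
Let $Z$ be a fragment of $R$ at $r$.
\begin{enumerate}
\item The domain of $Z$ is $r$.
\item If $r=\sigma r'$, then $Z_{\sigma,r'}$ is a fragment at $r'$.
\item If $R$ is $k$-valued, then $Z$ is $(k-1)$-valued.
\end{enumerate}
\end{lem}

\begin{proof}
1. Let $(v,z)\in Z$ and $v'\in r$. For large $n$ we have $z\in d_n^{-1}R(u_nv)$, so $d_n^{-1}R(u_nv')$ has an element within bounded distance of $z$. Some element $z'$ occurs for infinitely many $n$, and then $(v',z')\in Z$.

2. The relation $Z_{\sigma,r'}$ is the limit of $d_n^{-1}R_{u_n\sigma,r'}$, and it is nonempty by the first item. For $v\in r'$ we have $\sigma v\in r$, so the diameter of $R(u_n\sigma v)$ tends to infinity.

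3. If $Z(v)$ contained $k$ elements, they would form all of $d_n^{-1}R(u_nv)$ for large $n$. The diameter of $R(u_nv)$ would then be bounded.
\end{proof}

Fix a $\theta$-cell $C$ and a class $r$ of $\sim$, and let $s=\theta(C)$. By \eqref{cut} and Proposition~\ref{left}, for $u\in C$ the residual $R_{u,r}$ is the union of the translates $g^<_{s,t}(u)\,g^>_{s,t}$. Here $\theta^{-1}(t)$ ranges over the classes of $\theta$ included in $r$, and $g$ over the functions of $R$ with domain $\theta^{-1}(st)$.

Group the functions $g^<_{s,t}$ according to parallelism on $C$, and choose one function $x_i$ in each group. The other members of the group equal $x_i$ up to a constant right factor. So we can compute an expression
\begin{equation}\label{clusters}
R_{u,r}=x_1(u)Z_1\cup\dots\cup x_h(u)Z_h\qquad\text{for all }u\in C,
\end{equation}
where $h\geq0$, the $x_i$ are pairwise non-parallel on $C$, and the $Z_i$ are nonempty $\theta$-relations independent of $u$. Let $\mathcal Z_\theta$ be the finite set of all $Z_i$ that come from a pair $(C,r)$ with $h\geq2$.

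\begin{prp}\label{basis}
Every member of $\mathcal Z_\theta$ is a fragment of $R$. Every fragment of $R$ is a finite union of translates of members of $\mathcal Z_\theta$, and hence is a $\theta$-relation.
\end{prp}

\begin{proof}
Note that if $Z$ is finite-valued and $|d_n|\to\infty$, then $d_nZ$ converges to the empty relation.

Suppose $h\ge2$ in \eqref{clusters}, and let $(u_n)$ be generic for $x_1,\dots,x_h$. Then $x_i(u_n)^{-1}R_{u_n,r}$ converges to $Z_i$. Fix $v\in r$. Since $Z_1$ is nonempty, $x_1(u_n)$ is within bounded distance of $R(u_nv')$ for some fixed $v'\in r$, and hence of $R(u_nv)$. The same holds for $x_2(u_n)$. So the diameter of $R(u_nv)$ tends to infinity, and $Z_i$ is a fragment.

Conversely, let $Z=\lim d_n^{-1}R_{u_n,r}$ be a fragment. Passing to a subsequence, we may assume that all $u_n$ lie in one cell $C$, and that each sequence $d_n^{-1}x_i(u_n)$ either is a constant $c_i$ or has length tending to infinity. Then $Z$ is the union of the $c_iZ_i$ over the indices of the first kind. Finally $h\geq2$, since otherwise the diameter of $R(u_nv)$ would be constant.
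\end{proof}

A residual is \emph{split} if it is a finite, possibly empty, union of fragments of $R$. Otherwise it is \emph{rigid}. By Lemma~\ref{fragments},
\begin{equation}\label{monotone}
\text{if $R_{u,\sigma r}$ is split, then $R_{u\sigma,r}$ is split.}
\end{equation}
For a rigid residual $Y$ with domain $r$, let
\[
P_Y=\{u\in\Sigma^*\mid R_{u,r}\text{ is a translate of }Y\}.
\]

\begin{xmp}
For $R=f_a\cup f_b$, the congruence $\sim$ has one class. The residuals are the relations $c^if_a\cup c^jf_b$, and the fragments are the translates of $f_a$ and of $f_b$. All residuals are split, even those with $i=j$. Thus the words on which the two components happen to agree leave no trace.
\end{xmp}

\begin{prp}\label{rigid}
Every language $P_Y$ is a union of $\theta$-cells. There are finitely many rigid residuals up to translation, and the languages $P_Y$ can be computed.
\end{prp}

\begin{proof}
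Let $u\in P_Y$ lie in the cell $C$. The residual $R_{u,r}$ is rigid, so $h=1$ in \eqref{clusters}, by Proposition~\ref{basis}. All residuals $R_{u',r}$ with $u'\in C$ are then translates of $Z_1$. Hence $C\subseteq P_Y$, and each pair $(C,r)$ gives at most one rigid residual up to translation.

For nonempty $\theta$-relations $Z$ and $Y$, we can compute all $d$ with $dZ\subseteq Y$. Indeed, if we fix $v\in\dom(Z)$, they lie in the finite set $Y(v)Z(v)^{-1}$, and inclusion is decidable. So we can decide whether two residuals are translates of each other. We can also decide whether a residual is the union of the translates of members of $\mathcal Z_\theta$ that it contains. By Proposition~\ref{basis}, this holds exactly when it is split. It remains to apply these tests to one word of each cell.
\end{proof}

\section{Varieties closed under unambiguous product}

\begin{prp}\label{criterion}
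Let $\V$ be closed under unambiguous product, and let $R$ be a $\theta$-relation for an arbitrary $\theta$. Then $R$ is a $\V$-relation if and only if:
\begin{enumerate}
\item[(a)] every class of $\sim$ is a $\V$-language;
\item[(b)] $P_Y$ is a $\V$-language for every rigid residual $Y$;
\item[(c)] every member of $\mathcal Z_\theta$ is a $\V$-relation.
\end{enumerate}
\end{prp}

\begin{proof}
Suppose that $R$ is an $\eta$-relation for a $\V$-morphism $\eta$. The congruence $\sim$, the fragments and the languages $P_Y$ depend only on $R$, so the previous sections apply to them with $\eta$ in place of $\theta$. Proposition~\ref{left} gives (a). Proposition~\ref{rigid} and Lemma~\ref{cellV} give (b). The members of $\mathcal Z_\theta$ are fragments by Proposition~\ref{basis} for $\theta$, hence $\eta$-relations by the same proposition for $\eta$. This gives (c).

Conversely, assume (a), (b) and (c). By (c) and Proposition~\ref{basis}, every split residual is a $\V$-relation. Choose a finite set $\mathcal Y$ containing exactly one rigid residual from each translation class. For $Y\in\mathcal Y$ with domain $r$, define $x_Y:P_Y\to\F$ by
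\[
R_{u,r}=x_Y(u)\,Y.
\]

We first show that $x_Y$ is a $\V$-relation. Let $\eta$ be a $\V$-morphism recognizing all the languages in (a) and (b), and let $u=\sigma_1\cdots\sigma_n\in P_Y$. For $0\le i\le n$, put $u_i=\sigma_1\cdots\sigma_i$ and $r_i=\sigma_{i+1}\cdots\sigma_nr$. By \eqref{monotone}, every $R_{u_i,r_i}$ is rigid. It therefore equals $d_iY_i$ for unique $d_i\in\F$ and $Y_i\in\mathcal Y$. We have $x_Y(u)=d_n=d_0c_1\cdots c_n$, where $c_i=d_{i-1}^{-1}d_i$ is the unique element such that
\[
(Y_{i-1})_{\sigma_i,r_i}=c_iY_i.
\]
The class $r_i$ is determined by $\eta(\sigma_{i+1}\cdots\sigma_n)$, and $Y_i$ is determined by $r_i$ and $\eta(u_i)$. Hence $c_i$ depends only on the $i$-th edge of the path of $u$ in $G_\eta$, and $d_0$ depends only on $\eta(u)$. So $x_Y$ is an $\eta$-relation.

Now consider the following finitely many relations, each of which is included in $R$:
\begin{enumerate}
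\item the residuals $R_{\varepsilon,r}$ that are split;
\item the functions $u\mapsto x_Y(u)z$, for $Y\in\mathcal Y$ and $z\in Y(\varepsilon)$;
\item the products $x_Y\cdot\sigma\cdot Y_{\sigma,r}$, where $Y\in\mathcal Y$ has domain $\sigma r$ and $Y_{\sigma,r}$ is split.
\end{enumerate}
For a word $w$, list the residuals $R_{u,[v]}$ with $w=uv$, by increasing length of $u$. By \eqref{monotone}, the rigid ones come before the split ones. If all are split, $R(w)$ is covered by a relation of the first kind. If all are rigid, it is covered by those of the second kind. Otherwise there is exactly one factorization $w=u\sigma v$ with $R_{u,[\sigma v]}$ rigid and $R_{u\sigma,[v]}$ split, and $R(w)$ is covered by a relation of the third kind. So the union of these relations is $R$.

Those of the first two kinds are $\V$-relations. For the third kind, the uniqueness of the factorization shows that the product of the language $P_Y$, the letter $\sigma$ and the language $r$ is unambiguous. Hence Lemma~\ref{concat} applies.
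\end{proof}

A function has no fragments, so for functions only (a) and (b) remain. These languages play the roles of the two automata of the canonical bimachine of \cite{RS91}. For relations, an induction on the valuedness gives our main result.

\begin{thm}\label{main}
From a word NFT defining a finite-valued relation $R$, one can compute a finite monoid $M_R$ such that, for every variety $\V$ closed under unambiguous product, the following are equivalent:
\begin{enumerate}
\item $M_R$ belongs to $\V$.
\item $R$ is defined by a finitely ambiguous $\V$-NFT.
\item $R$ is a union of $k$ functions defined by unambiguous $\V$-NFTs, where $k$ is the valuedness of $R$.
\end{enumerate}
If moreover $\V$ has decidable membership, one can decide whether an arbitrary word NFT is equivalent to a finitely ambiguous $\V$-NFT.
\end{thm}

\begin{proof}
By Theorem~\ref{weber} and Lemma~\ref{unamb}, we can write $R$ as a $\theta$-relation. We define a finite set $\mathcal L(R)$ of regular languages. It consists of the classes of $\sim$, the languages $P_Y$ and, recursively, the members of $\mathcal L(Z)$ for all $Z\in\mathcal Z_\theta$. Each such $Z$ is a nonempty $\theta$-relation of smaller valuedness, by Lemma~\ref{fragments}, so the recursion stops. By Propositions~\ref{left} and~\ref{rigid}, the set $\mathcal L(R)$ is computable.

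By Proposition~\ref{criterion} and induction, $R$ is a $\V$-relation if and only if all members of $\mathcal L(R)$ are $\V$-languages. We take for $M_R$ the product of their syntactic monoids, and Proposition~\ref{machines} gives the equivalence.

For an arbitrary word NFT, we first test whether it is finite-valued. If it is not, it has no finitely ambiguous equivalent.
\end{proof}

\begin{rmk}
When a logic $\mathcal F$ corresponds to $\V$, the $\mathcal F$-translations of \cite{Lho15} define the same functions as the unambiguous $\V$-NFTs. With $\V=\mathbf A$ or $\V=\mathbf{DA}$, Theorem~\ref{main} therefore decides whether a rational relation is a finite union of FO-translations, or of FO$^2$-translations.
\end{rmk}

\section{Varieties closed under product}

We now remove the bound on the ambiguity. We use a theorem of Straubing \cite{Str79}: if $\V$ is closed under product, and a finite monoid maps onto a member of $\V$ in such a way that the preimage of each idempotent is aperiodic, then this monoid is in $\V$.

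\begin{lem}\label{straubing}
Let $\V$ be closed under product, $\eta$ a $\V$-morphism and $L$ a regular language. Suppose that, for all words $u,y,v$ with $\eta(y)$ idempotent, the truth of $uy^nv\in L$ is eventually constant in $n$. Then $L$ is a $\V$-language.
\end{lem}

\begin{proof}
Let $\mu$ be the syntactic morphism of $L$. There are finitely many contexts $(u,v)$ up to $\mu$. So if $\eta(y)$ is idempotent, then $\mu(y)^n=\mu(y)^{n+1}$ for large $n$. Apply Straubing's theorem to the second projection of the image of $(\mu,\eta)$.
\end{proof}

For a set $\Lambda$ of lines, let $\Lambda(n)=\{\ell(n)\mid\ell\in\Lambda\}$. A relation $R$ is \emph{linear along} a word $y$ if, for all words $u,v$, there is a finite set $\Lambda_{u,v}$ of lines such that $R(uy^nv)=\Lambda_{u,v}(n)$ for all large $n$. If $R$ is $k$-valued, then $\Lambda_{u,v}$ has at most $k$ lines, by Lemma~\ref{lines}. For $\theta$-relations this property is uniform in the following sense.

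\begin{lem}\label{uniform}
Let $R$ be a $\theta$-relation that is linear along $y$, and let $N\ge1$ be such that $\theta(y^N)$ is idempotent. Then $R(uy^nv)=\Lambda_{u,v}(n)$ for all $n\geq2N$. The slopes of the lines of $\Lambda_{u,v}$ lie in a finite set independent of $u$.
\end{lem}

\begin{proof}
Fix $n\geq2N$, and write $uy^{n+Nm}v=(uy^N)(y^N)^m(y^{n-N}v)$. In the path of this word, the $m$ middle factors label the same cycle, and the two outer parts do not depend on $m$. Hence there is a finite set $\Lambda'$ of lines with $R(uy^{n+Nm}v)=\Lambda'(m)$ for all $m\geq0$. Its slopes depend on $u$ only through $\theta(u)$.

By Lemma~\ref{lines}, two finite sets of lines with the same values at all large integers are equal. So $\Lambda'$ consists of the lines $m\mapsto\ell(n+Nm)$ with $\ell\in\Lambda_{u,v}$. Taking $m=0$ gives the first claim. Taking $n=2N$ shows that the $N$-th powers of the slopes lie in a finite set independent of $u$, and roots are unique.
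\end{proof}

\begin{thm}\label{product}
Let $\V$ be closed under product and let $R$ be a $k$-valued rational relation. The following are equivalent:
\begin{enumerate}
\item $R$ is defined by a $\V$-NFT.
\item There is a $\V$-morphism $\eta$ such that $R$ is linear along every $y$ with $\eta(y)$ idempotent.
\item $R$ is a union of $k$ functions defined by unambiguous $\V$-NFTs.
\end{enumerate}
They hold exactly when $M_R\in\V$, so they are decidable if $\V$ has decidable membership.
\end{thm}

\begin{proof}
The implication $3\Rightarrow1$ is clear, and the last sentence follows from Theorem~\ref{main}.

$1\Rightarrow2$. Let $\eta$ be the transition morphism of the NFT, $Q$ its set of states, and $\eta(y)$ idempotent. Given $u$ and $v$, let $\Lambda$ be the set of lines $\ell$ such that $\ell(m)\in R(uy^mv)$ for all large $m$. It has at most $k$ members, so $\Lambda(n)\subseteq R(uy^nv)$ for large $n$.

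Conversely, take a successful run on $uy^nv$ with $n\geq|Q|$. Among the states reached after the prefixes $uy^i$, one repeats. Since $\eta(y)$ is idempotent, this state has a loop reading $y$. Inserting $m-n$ copies of the loop gives a line of $\Lambda$ whose value at $m=n$ is the output of the run. Thus $R(uy^nv)\subseteq\Lambda(n)$.

$2\Rightarrow3$. By Theorem~\ref{weber} and Proposition~\ref{machines}, it suffices to show that every $\theta$-relation $R$ satisfying 2 is a $\V$-relation. We argue by induction on the valuedness and check the conditions of Proposition~\ref{criterion}. Let $\eta(y)$ be idempotent, and take $N$ as in Lemma~\ref{uniform}.

(a) The distance between $\ell(n)$ and $\ell(n+1)$ is the length of the slope of $\ell$. By Lemma~\ref{uniform}, we get $y^nv\sim y^{n+1}v$ for $n\geq2N$, and hence $uy^nv\sim uy^{n+1}v$. So Lemma~\ref{straubing} applies to each class of $\sim$.

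(b) Let $Y$ be rigid with domain $r$, and suppose that $uy^nv\in P_Y$ for infinitely many $n$. Fix $v_0\in r$ and $\ell_0\in\Lambda_{u,vv_0}$. For $v'\in r$ and $\ell\in\Lambda_{u,vv'}$, the element $\ell_0(n)^{-1}\ell(n)$ lies in the finite set $Y(v_0)^{-1}Y(v')$ for infinitely many $n$. By Lemma~\ref{lines} it is constant. Therefore $\ell_0(n)^{-1}R_{uy^nv,r}$ is the same for all $n\geq2N$, and $uy^nv\in P_Y$ for all these $n$. So Lemma~\ref{straubing} applies to $P_Y$.

(c) Let $Z=\lim_jd_j^{-1}R_{u_j,r}$ be a fragment. It is a $\theta$-relation of smaller valuedness, so it suffices to show that it is linear along $y$. Fix $u$ and $v$. By the proof of (a), the word $uy^nv$ lies in $r$ either for no $n\geq2N$ or for all of them. In the first case $Z(uy^nv)$ is empty.

In the second case, $Z(uy^nv)$ is the limit of the sets $d_j^{-1}\Lambda_{u_ju,v}(n)$, for each $n\geq2N$. Each set $d_j^{-1}\Lambda_{u_ju,v}$ has at most $k$ lines, with slopes in a fixed finite set. Number these lines. Passing to a subsequence, we may assume that their number and their slopes do not depend on $j$, and that the value of each at $0$ either is constant or has length tending to infinity. The lines of the first kind then give $Z(uy^nv)$ for all $n\geq2N$.
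\end{proof}

\begin{cor}
A finite-valued rational relation is defined by an aperiodic NFT if and only if it is linear along every word, and this is decidable.
\end{cor}

\begin{proof}
If it is linear along every word, apply Theorem~\ref{product} with the trivial morphism. Conversely, by the same theorem, the relation is a $\theta$-relation with $\theta$ aperiodic. If $\theta(y^N)=\theta(y^{N+1})$, the $m$ middle copies of $y$ in $uy^Ny^my^Nv$ label the same cycle of $G_\theta$. So each $\theta$-function defined on these words gives a line.
\end{proof}

\chapter{Remarks and counter-examples}

\section{Locally finite varieties}

No closure property is needed when a finest $\V$-morphism can be computed for each alphabet, as for the variety $\mathbf J_1$ of idempotent commutative monoids. The next observation then decides whether a rational relation is a $\V$-relation.

\begin{prp}
Given a $\theta$-relation $R$ and a morphism $\eta$, one can decide whether $R$ is an $\eta$-relation.
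\end{prp}

\begin{proof}
Let $g\subseteq R$ be an $\eta$-function with a given domain. The underlying automaton of $T_g$ depends only on this domain. For each state $p$, fix a word $u_p$ leading from the initial state $p_0$ to $p$, and a word $v_p$ leading from $p$ to the final state, with $v_p=\varepsilon$ when $p$ is final. Give each transition from $p$ to $q$ reading $\sigma$ the output $g(u_pv_p)^{-1}g(u_p\sigma v_q)$. With initial output $g(v_{p_0})$ and final output $\varepsilon$, the products telescope and we obtain $g$ again.

All these values of $g$ lie in known finite sets $R(w)$. So there are finitely many candidates for $g$. By Corollary~\ref{effective}, we can keep those included in $R$ and test whether they cover $R$.
\end{proof}

\section{General variety}

For functions, decidable membership in $\V$ is enough \cite{Lho15}. We show that this fails as soon as two outputs are allowed. We build a variety with decidable membership and undecidable identities, a phenomenon known from \cite{ABR92}, and then make a relation detect an identity. Checking identities on the factors of a few words is a classical method, see \cite{Per69}.

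Let $\Sigma=\{a,b\}$, and let $\tau_n$ be the prefix of length $n\geq1$ of the Thue--Morse word. It contains no cube and has at least $\lfloor n/2\rfloor$ occurrences of each letter \cite{Lot83}. Put
\[
p_n=a^5\,b\,\tau_n\,a\,b^5 .
\]

\begin{lem}\label{words}
No word $p_n$ contains the sixth power of a nonempty word. If a morphism $h:\Sigma^*\to\Sigma^*$ does not erase both letters and $h(p_m)$ is a factor of $p_n$, then $h$ is the identity and $m=n$.
\end{lem}

\begin{proof}
Consider an occurrence of $s^5$ in $p_n$, with $s\ne\varepsilon$. If $s$ contained both letters, the three middle copies of $s$ would lie in $\tau_n$, which is impossible. Apart from the prefix $a^5$ and the suffix $b^5$, the maximal blocks of equal letters have length at most $3$. So the occurrence is this prefix or this suffix. This proves the first claim.

It also shows that $h(a),h(b)\in\{\varepsilon,a,b\}$. Each letter occurs at least six times in $p_m$, so $h(p_m)$ is not a power of one letter. Hence $h$ permutes the letters. As $h(a)^5$ comes before $h(b)^5$, the morphism $h$ is the identity and the occurrence is all of $p_n$.
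\end{proof}

Fix an effective enumeration of Turing machines, run on the empty input. For odd $m$, let $K_m$ consist of $p_m$ and of the words $p_{2^im}$, $i\geq1$, such that machine number $\lfloor m/4\rfloor$ does not halt within $i$ steps. We write $w(x,y)$ for the word $w$ with $x,y$ substituted for $a,b$. Let $\W$ be the variety of finite monoids satisfying
\begin{gather}
x^6=x^7,\qquad x^6y=yx^6,\label{base}\\
p_m(x,y)=w(x,y)\qquad\text{for all odd $m$ and all $w\in K_m$.}\label{chain}
\end{gather}

\begin{lem}\label{collapse}
A monoid $M$ of size $n$ that satisfies \eqref{base} also satisfies $p_j(x,y)=x^6y^6$ for all $j\geq2n$. Membership in $\W$ is decidable.
\end{lem}

\begin{proof}
Fix $x,y\in M$ and write $\bar u$ for $u(x,y)$. The word $w=p_j$ has at least $n$ occurrences of $a$. Among $\varepsilon$ and the prefixes of $w$ ending in $a$, two have the same value in $M$. So $w=usv$, where $s$ ends in $a$ and $\bar u\bar s=\bar u$. The element $e=\bar s^6$ is a central idempotent, and $\bar we=\bar w$.

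Write $e=gx$. By centrality and induction, $g^ix^i=e$ for all $i\geq1$. Hence $ex=g^6x^7=e$, and so $\bar wx=\bar w$. In the same way $\bar wy=\bar w$. Thus $\bar w=\bar wx^6y^6=x^6y^6$, where the last equality follows from \eqref{base}.

To test whether $M\in\W$, first check \eqref{base}. The identities \eqref{chain} with $m\geq2n$ then hold. For $m<2n$, all identities $p_m=p_{2^im}$ with $i\geq2n$ are equivalent in $M$, and if one of them is required, so is the one with $i=2n$. It remains to check those with $m<2n$ and $i\leq2n$.
\end{proof}

\begin{lem}\label{wlang}
Each $K_m$ is a $\W$-language. So is $\{u\}$, for each proper factor $u$ of a word $p_n$.
\end{lem}

\begin{proof}
Let $L$ be one of these languages. We substitute words for $x,y$ in an identity, and check that the two sides are syntactically equivalent for $L$. This is certainly so when neither is a factor of a word of $L$.

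In \eqref{base}, the two sides are equal or both contain a nonempty sixth power. In \eqref{chain}, suppose that the substitution does not erase both variables and that one side is a factor of a word of $L$. By Lemma~\ref{words}, the substitution is $x=a$, $y=b$, and $L=K_m$ for the same $m$ as in the identity. Both sides then belong to $L$, and neither is a proper factor of a word of $L$. So they are equivalent.
\end{proof}

\begin{thm}\label{counter}
The variety $\W$ has decidable membership, but it is undecidable whether a $2$-valued rational relation is defined by a $\W$-NFT. The same holds for finitely ambiguous $\W$-NFTs, and for finite unions of unambiguous ones.
\end{thm}

\begin{proof}
Given $e\geq0$, let $p=p_{4e+1}$, $q=p_{4e+3}$, $K=K_{4e+1}$ and $K'=K_{4e+3}$. We can compute an NFT for the $2$-valued relation
\[
R_e=\bigl(\Sigma^*\times\{\varepsilon\}\bigr)\ \cup\ \bigl((\Sigma^*\setminus\{pq,qp\})\times\{c\}\bigr).
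\]
We show that $R_e$ is a $\W$-relation if machine $e$ halts, and that no $\W$-NFT defines it otherwise. This proves the three claims.

Suppose that machine $e$ does not halt. Then $K$ and $K'$ are infinite, and Lemma~\ref{collapse} gives $p(x,y)=x^6y^6=q(x,y)$ in every monoid of $\W$. Assume that a $\W$-NFT defines $R_e$; by Lemma~\ref{positive} we may take a word NFT. The words $p$ and $q$ connect the same pairs of states. Take a successful run on $pp$ with output $c$. This letter is produced in the first half, initial output included, or in the second half, final output included. Replace the other half by a run on $q$. We obtain a nonempty output on $pq$ or on $qp$, a contradiction.

Suppose now that machine $e$ halts, so that $K$ and $K'$ are finite. Let $L,L'$ be $\W$-languages, one of which is a singleton, and let $\sigma$ be a letter. The function sending $L\sigma L'$ to $c$ and all other words to $\varepsilon$ is a $\W$-relation. Indeed, it outputs $c$ at each occurrence of $\sigma$ with prefix in $L$ and suffix in $L'$, and a word has at most one such occurrence. By Lemma~\ref{wlang}, this applies to the following finitely many languages:
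\begin{itemize}
\item $u\sigma\Sigma^*$, where $u$ is a proper prefix of $p$ or $q$, and $u\sigma$ is a prefix of neither;
\item $p\,(\Sigma^*\setminus K')$ and $q\,(\Sigma^*\setminus K)$;
\item $\Sigma^*z$, where $z\in(K\cup K')\setminus\{p,q\}$.
\end{itemize}
None of them contains $pq$ or $qp$, because $p\in K$, $q\in K'$ and no word $p_n$ is a factor of another. So the corresponding functions are included in $R_e$.

A word that starts with neither $p$ nor $q$ is in a language of the first kind, unless it is a proper prefix of $p$ or $q$. A word $pv$ with $v\neq q$, or $qv$ with $v\neq p$, is in a language of the second or third kind. Hence $R_e$ is the union of these functions, of $\Sigma^*\times\{\varepsilon\}$, and of the singletons $\{(u,c)\}$ with $u$ a proper prefix of $p$ or $q$. All of these are $\W$-relations.
\end{proof}

\section{Unbounded valuedness}

Finite-valuedness cannot be dropped from the decidability statement of Theorem~\ref{product}. The proof combines a Greibach-style reduction \cite{Gre68} with counting in a unary output, as in \cite{Iba78}.

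\begin{prp}\label{unbounded}
It is undecidable whether a word NFT is equivalent to an aperiodic NFT. This holds already for $\Gamma=\{c\}$, where a word of length $n$ has $O(n)$ outputs.
\end{prp}

\begin{proof}
Let $h_1,h_2:A^*\to B^*$ be an instance of the Post correspondence problem, with $A$ and $B$ disjoint. Put $P=\{ux\mid u\in A^+,\ x=h_1(u)=h_2(u)\}$.

There is an automaton over $A\cup B$, with integer weights on its transitions, that has a successful run of total weight $0$ exactly on the words outside $P$. It accepts the words outside $A^+B^*$ with weight $0$. On $ux\in A^+B^*$, it guesses $i$, a prefix of $h_i(u)$ and a prefix of $x$. It checks that they are followed by different symbols, the end of a word counting as a symbol, and its weights add up to the difference of their lengths.

Let $N\ge1$ bound the absolute values of the weights, and let
\[
U=\{(w,c^j)\mid w\in(A\cup B)^*,\ 0\leq j\leq2N|w|\}.
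\]
Replace each weight $j$ by the output $c^{N+j}$, and add the rational set of all pairs $(w,c^j)\in U$ with $j\ne N|w|$. We obtain an NFT for $S=U\setminus\{(w,c^{N|w|})\mid w\in P\}$. With a new letter $\#$, let
\[
R=\{(w\#^n,z)\mid(w,z)\in S,\ n\geq0\}\cup\{(w\#^{2n},z)\mid(w,z)\in U,\ n\geq0\}.
\]

If $P$ is empty, then $R$ is defined by an NFT on the aperiodic two-state automaton for $(A\cup B)^*\#^*$. Otherwise, let $w\in P$ and $z=c^{N|w|}$. Then $(w\#^n,z)\in R$ exactly when $n$ is even. Suppose that an aperiodic word NFT defines $R$. For large even $n$, a successful run on $w\#^n$ with output $z$ repeats a state while reading $\#^n$. By aperiodicity, this state has a loop reading $\#^j$ for some odd $j$. The loop has empty output, since the outputs on $w\#^*$ have bounded length. Inserting it gives $(w\#^{n+j},z)\in R$, a contradiction.
\end{proof}

\chapter*{Conclusion}

The decision procedure of \cite{Lho15} extends from functions to finite-valued relations for all decidable varieties closed under unambiguous product. One computable monoid serves for all of them. It does not extend to all decidable varieties, even with two outputs per word.

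Several questions remain. Commutative monoids and $\mathcal J$-trivial monoids form varieties that are neither locally finite nor closed under unambiguous product, and we do not settle these two cases. For $\mathbf{DA}$, we decide definability by finitely ambiguous transducers, but not by arbitrary ones. We have also not studied the complexity of the procedure.

\end{document}
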